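\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{{\mathscr E}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{{\rm cap}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Metastability characterized by capacities]{Tunneling and metastability of continuous time Markov chains: a characterization by capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Metastability, Tunneling, Capacity, Nonreversible Markov chains.}

\begin{abstract}
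Beltr\'an and Landim proved that a sequence of Markov chains, reversible or not, tunnels among a family of wells if the mean jump rates converge and the capacities between the points of each well are large. We replace the second hypothesis by an integral condition, with an error bound of optimal order. We then show that, once negligible sets are removed from the wells, tunneling with local ergodicity is equivalent to two conditions on the order of magnitude of the capacities. The removal cannot be avoided. As an application we derive the motion of the condensate in critical asymmetric zero range processes.
\end{abstract}

\maketitle

\section{Introduction}

A Markov chain is metastable when it equilibrates quickly inside each of a few regions of its state space, the wells, and moves only rarely among them. After the pathwise approach \cite{cgov} and the potential theoretic one \cite{begk}, Beltr\'an and Landim \cite{bl1} described this behavior, called tunneling, by the convergence of the label of the current well to a finite state Markov chain. They proved in \cite{bl1} for reversible dynamics, and in \cite[Theorem 2.1]{bl2} in general, that tunneling follows from three conditions. The mean jump rates must converge ({\bf H0}), the capacity between two points of a well must be much larger than the capacity between this well and the others ({\bf H1}), and the complement of the wells must have small measure ({\bf H2}).

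Condition ({\bf H1}) forces the chain to visit each point of a well before it reaches another well. It was replaced by bounds on relaxation or mixing times in \cite{bl3, lms1, lms2}; see also \cite{bg, ss} for reversible chains. These conditions are only sufficient. A necessary and sufficient one was found by Landim, Marcondes and Seo \cite{lms2}, and extended to countably many wells by Kim and Lee \cite{kl}: the solutions of certain resolvent equations must be asymptotically constant on the wells, with prescribed values. This criterion does not say which estimates on capacities produce metastability, nor how to find the wells.

In this article we address both questions, without assuming reversibility. Divide the capacity between a well and the other wells by the least capacity between two subsets of the well of relative weight at least $\delta$. Condition ({\bf H1}) makes this ratio vanish uniformly in $\delta$. Theorem \ref{t1} shows that it is enough for its integral in $\delta$ to vanish, and that this integral bounds the error.

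The main result, Theorem \ref{t2}, concerns bounds for each fixed $\delta$. It asserts that two such bounds are necessary and sufficient for the chain to be locally ergodic and to tunnel among subsets of the wells of almost full measure, starting from any of their points. The measures of the wells need not be comparable. As only orders of magnitude are prescribed, convergence holds along subsequences. When the measures are comparable, Proposition \ref{p1} identifies the limiting rates. In Theorem \ref{t3} the wells are not given in advance, but are constructed from a gap in the capacities.

One would like to characterize tunneling by capacities without altering the wells. We show in Section \ref{s6} that this is impossible. In Section \ref{s7} we apply the theory to critical asymmetric zero range processes, a case left open in \cite{lms2}. We obtain the limiting dynamics from all configurations outside a set of vanishing measure, though not from every configuration of the wells used in \cite{lms2}.

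The proofs rest on an $L^1$ bound for the capacity between level sets, Lemma \ref{l81}, which is a potential theoretic form of Doob's upcrossing inequality. It is combined with the level set iteration of De Giorgi and Maz'ya \cite{m}, which leads to an integral similar to the average conductance of \cite{lk}, and with a pruning of the wells. The use of resolvents as test functions is taken from \cite{lms1, lms2}. Theorem \ref{t3} is modeled on the higher order Cheeger constants of \cite{lot}.

\section{Notation and Results}

For each $N\ge1$, let $\eta_t$ be an irreducible, positive recurrent Markov chain on a countable set $E_N$. Denote by $R_N$ its jump rates, by $\lambda_N$ its holding rates, by $L_N$ its generator and by $\mu_N$ its stationary probability measure. As in \cite{bl2}, we assume that $\sum_\eta\mu_N(\eta)\lambda_N(\eta)<\infty$. Let $H_A$ and $H^+_A$ be the hitting time of and the return time to a set $A$, and let $H_A(B)$ be the time spent in $B$ before $H_A$. The capacity between two disjoint sets is
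\[
\Cap_N(A,B)=\sum_{\eta\in A}\mu_N(\eta)\lambda_N(\eta)\,\bP_\eta[H^+_B<H^+_A]\;.
\]
The trace of the chain on a set $W$ has rates $R^W_N$ and generator $L_N^W$.

Let $S=\{1,\dots,\kappa\}$, $\kappa\ge2$. For a family $A=(A^x:x\in S)$ of disjoint nonempty sets with union $W$, put $\breve A^x=W\setminus A^x$ and, for $x\ne y$,
\[
J^A_N(x,y)=\sum_{\eta\in A^x}\sum_{\xi\in A^y}\mu_N(\eta)R_N^W(\eta,\xi)\;,\qquad
r^A_N(x,y)=\frac{J_N^A(x,y)}{\mu_N(A^x)}\;.
\]
Then $\sum_{y\neq x}J_N^A(x,y)=\Cap_N(A^x,\breve A^x)$. For any rates $r$ on $S$ we write $r(x)=\sum_{y\ne x}r(x,y)$.

Fix one such family $(\E^x_N)$, the wells, for which we omit the superscript $A$. Let $\E_N$ be their union and $\Delta_N=E_N\setminus\E_N$. Let $\mu^x_N=\mu_N(\,\cdot\,|\,\E^x_N)$ and $c_N(x)=\Cap_N(\E^x_N,\breve\E^x_N)$. The harmonic measure of the well is
\[
\nu^x_N(\eta)=c_N(x)^{-1}\mu_N(\eta)R_N^{\E_N}(\eta,\breve\E^x_N)\;,\qquad \eta\in\E^x_N\;.
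\]
The order process $X^N_t$ is the label of the well occupied at time $t$ by the trace on $\E_N$. Denote by $T$ the time of its first jump and by $Y$ its position after this jump.

Tunneling on a time scale $\theta_N$, with rates $r$ and metapoints $\xi^x_N\in\E^x_N$, means that the following properties hold for each $x\in S$ \cite{bl1}.
\begin{itemize}
\item[({\bf M1})] $\inf_{\eta\in\E^x_N}\bP_\eta[H_{\xi^x_N}<H_{\breve\E^x_N}]\to1$.
\item[({\bf M2})] For every sequence of starting points in $\E^x_N$, the process $X^N_{t\theta_N}$ converges in the Skorohod topology to the Markov chain with rates $r$ started at $x$.
\item[({\bf M3})] For all $t>0$, $\sup_{\eta\in\E^x_N}\bE_\eta\int_0^t\one_{\Delta_N}(\eta_{s\theta_N})\,ds\to0$.
\end{itemize}
The hypotheses of \cite{bl2} are
\begin{gather*}
({\bf H0})\quad \theta_Nr_N(x,y)\to r(x,y)\;,\qquad\qquad
({\bf H2})\quad \mu_N(\Delta_N)/\mu_N(\E^x_N)\to0\;,\\
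({\bf H1})\quad c_N(x)/\Cap_N(\xi^x_N)\to0\;,\quad\text{where }\;
\Cap_N(\xi^x_N)=\inf_{\eta\in\E^x_N\setminus\{\xi^x_N\}}\Cap_N(\eta,\xi^x_N)\;.
\end{gather*}

For a probability measure $\pi$ on a set $W\subset E_N$ and $0<\delta\le1/2$, define the capacity profile
\[
\Cap_N(\pi,\delta)=\inf\big\{\Cap_N(A,B): A,B\subset W\text{ disjoint},\ \pi(A)\ge\delta,\ \pi(B)\ge\delta\big\}\;,
\]
with $\inf\varnothing=\infty$. It is nondecreasing in $\delta$. For each $x$ choose any probability measure $\pi^x_N$ on $\E^x_N$ such that $3\pi^x_N\ge\mu^x_N$ and $3\pi^x_N\ge\nu^x_N$, and let
\[
I_N(x)=\int_0^{1/2}\frac{c_N(x)}{\Cap_N(\pi^x_N,\delta)}\,d\delta\;.
\]
Finally, for $\eta\in\E_N$ let $\beta_N(\eta)=\mu_N(\eta)\sum_{\zeta\in\Delta_N}R_N(\eta,\zeta)\bE_\zeta[H_{\E_N}]$. By Kac's formula, $\beta_N$ has total mass $\mu_N(\Delta_N)$. We may therefore, if we wish, choose $\pi^x_N$ so that also
\begin{equation}\label{beta}
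\beta_N\le3\mu_N(\Delta_N)\,\pi^x_N\quad\text{on }\E^x_N\;.
\end{equation}

\begin{theorem}\label{t1}
{\rm (a)} For all $N$, $x\ne y$, $\eta\in\E^x_N$ and $s>0$,
\begin{equation}\label{err}
\Big|\,\bE_\eta\big[e^{-s\,r_N(x)T};\,Y=y\big]-\frac1{1+s}\,\frac{r_N(x,y)}{r_N(x)}\,\Big|\le24(1+s)\,I_N(x)\;.
\end{equation}
If $A\subset\E^x_N$ and $\pi^x_N(A)\ge\delta$, $\delta\le 1/2$, then $\bP_\eta[H_{\breve\E^x_N}<H_A]\le(12+\delta^{-1})I_N(x)$.

{\rm (b)} Suppose that
\begin{equation}\tag*{$({\bf H1}^*)$}
\lim_{N\to\infty}I_N(x)=0\quad\text{for all }x\in S\;.
\end{equation}
Then {\rm({\bf M2})} holds if and only if {\rm({\bf H0})} holds, and the rates are the same.

{\rm (c)} Suppose $({\bf H1}^*)$ and {\rm({\bf H0})}. Then {\rm({\bf M3})} holds for every $x$ which satisfies $r(x)>0$, {\rm({\bf H2})} and \eqref{beta}.
\end{theorem}

We show in Section \ref{s3} that $I_N(x)\le c_N(x)/\Cap_N(\xi^x_N)$ for every choice of $\pi^x_N$, and that \cite[Theorem 2.1]{bl2} follows. Part (c) requires nothing of the absorbing states, and the constants in (a) do not depend on $\kappa$.

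We turn to necessary and sufficient conditions. Sets $A^x_N\subset\E^x_N$ are called \emph{large} if $\liminf_N\mu^x_N(A^x_N)>0$, and \emph{cores} if $\mu^x_N(A^x_N)\to1$. As points need not be visited, we replace ({\bf M1}) by local ergodicity:
\begin{itemize}
\item[({\bf L})] For all $x\in S$ and $\delta,t>0$, $\bP_{\mu^x_N}[H_A(\E^x_N)>t\theta_N]\to0$, uniformly over the sets $A\subset\E^x_N$ with $\mu^x_N(A)\ge\delta$.
\end{itemize}
Some such property is needed to tie the sets to the dynamics. For a pair of independent chains, for instance, the first coordinate is Markovian however slowly the second one moves.

We say that the wells exhibit \emph{essential tunneling} on the scale $\theta_N$ if ({\bf L}) holds and there are cores $(\C^x_N)$ with the following property: every subsequence has a further subsequence along which ({\bf M2}) holds, for some rates, with the cores in place of the wells. Consider the conditions
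\begin{itemize}
\item[({\bf K1})] There are large sets $A^x_N\subset\E^x_N$ such that $\theta_N\Cap_N(A^x_N,\breve A^x_N)/\mu_N(\E^x_N)$ is bounded for every $x$.
\item[({\bf K2})] For all $x$ and $\delta$, $\theta_N\Cap_N(\mu^x_N,\delta)/\mu_N(\E^x_N)\to\infty$.
\end{itemize}
The wells have \emph{comparable measures} if all the ratios $\mu_N(\E^x_N)/\mu_N(\E^y_N)$ are bounded.

\begin{theorem}\label{t2}
The wells exhibit essential tunneling on the scale $\theta_N$ if and only if {\rm({\bf K1})} and {\rm({\bf K2})} hold. In this case the cores satisfy {\rm({\bf M2})} along a subsequence if and only if the rates $\theta_Nr^{\C}_N(x,y)$ converge along it, and their limits are the rates of the asymptotic dynamics.

If, in addition, the wells have comparable measures and {\rm({\bf H2})} holds for all $x$, the cores can be chosen to satisfy {\rm({\bf M3})} as well, with $\Delta_N$ replaced by the complement of their union.
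\end{theorem}

For the next result no wells are given. Let
\[
\Gamma_N(k,\delta)=\inf\Big\{\max_{i\ne j}\Cap_N(A_i,A_j): A_1,\dots,A_k\text{ disjoint},\ \mu_N(A_i)\ge\delta\Big\}\;.
\]

\begin{theorem}\label{t3}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\limsup_N\theta_N\Gamma_N(\kappa,\delta)<\infty$ for some $\delta>0$, and $\theta_N\Gamma_N(\kappa+1,\delta)\to\infty$ for all $\delta>0$.
\item[(ii)] There are $\kappa$ wells with $\liminf_N\mu_N(\E^x_N)>0$ and $\mu_N(\Delta_N)\to0$ which satisfy {\rm({\bf L})} and {\rm({\bf M3})}, and which satisfy {\rm({\bf M2})} along a further subsequence of every subsequence.
\end{itemize}
\end{theorem}

The cores are not explicit, but they are not needed to compute the rates. Call a family $A$ \emph{admissible} if $A^x\subset\E^x_N$ and $\mu^x_N(A^x)\ge1/2$ for all $x$. Let $\mathfrak c_N(A)=\sum_x\Cap_N(A^x,\breve A^x)$, and let $\mathfrak c^*_N$ be its infimum over admissible families.

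\begin{proposition}\label{p1}
Suppose that the wells have comparable measures and exhibit essential tunneling with cores $\C$. For a sequence $A=A_N$ of admissible families,
\[
\frac{\theta_N\{J^A_N(x,y)-J^{\C}_N(x,y)\}}{\mu_N(\E_N)}\to0\ \text{ for all }x\ne y
\quad\Longleftrightarrow\quad
\frac{\theta_N\{\mathfrak c_N(A)-\mathfrak c^*_N\}}{\mu_N(\E_N)}\to0\;.
\]
\end{proposition}

In this setting the rates therefore do not depend on the cores, and ({\bf H0}) gives the correct rates exactly when the wells asymptotically minimize $\mathfrak c_N$.

Conditions ({\bf K1}) and ({\bf K2}) are insensitive to bounded factors. Theorem \ref{t2} and properties (P1), (P2) of Section \ref{s8} thus give the following stability result.

\begin{corollary}\label{c1}
Let two sequences of chains on the same spaces have stationary measures and capacities which agree up to uniformly bounded factors. A family of wells exhibits essential tunneling for one sequence if and only if it does for the other. This applies to a chain and its adjoint and, under a sector condition uniform in $N$, to a chain and its symmetric part.
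\end{corollary}

\section{Proof of Theorem \ref{t1}}\label{s3}

From now on we usually omit the index $N$ in sets, measures, generators and capacities. The general lemmata we use are proved in Section \ref{s8}.

Fix $x\in S$ and write $W=\E^x$, $c=c_N(x)$, $\pi=\pi^x$, $I=I_N(x)$. For $q>0$ and $y\ne x$, let $\phi_y(\eta)=\bE_\eta[e^{-qT};Y=y]$ on $W$, and $\phi_y=\one_{\E^y}$ on $\breve\E^x$. Then $L^\E\phi_y=q\phi_y$ on $W$. We integrate this equation over $W$ and apply Lemma \ref{l82}(b) to get
\begin{equation}\label{flux}
q\,\mu^x(\phi_y)+r_N(x)\,\rho(\phi_y)=r_N(x,y)\;,
\end{equation}
where $\rho$ is the probability measure $c^{-1}\sum_{\zeta\in\breve\E^x}\mu(\zeta)R^\E(\zeta,\cdot)$ on $W$.

\begin{lemma}\label{l31}
Property {\rm({\bf M2})} holds with rates $r$ if and only if, for all $x\neq y$ and $s>0$,
\begin{equation}\label{lap}
\sup_{\eta\in\E^x}\Big|\,\bE_\eta[e^{-sT/\theta_N};Y=y]-\frac{r(x,y)}{s+r(x)}\,\Big|\to0\;.
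\end{equation}
In this case {\rm({\bf H0})} holds with the same rates.
\end{lemma}

\begin{proof}
As $S$ is discrete, $e^{-sT}\one\{Y=y\}$, set equal to $0$ if there is no jump, is a bounded continuous function on $D(\mathbb R_+,S)$. Hence ({\bf M2}) implies \eqref{lap}.

Conversely, assume \eqref{lap}. By the strong Markov property, the joint Laplace transform of the first $k$ holding times, restricted to any prescribed sequence of labels, converges to that of the limiting chain. This chain has finitely many jumps in bounded intervals, at distinct positive times, so ({\bf M2}) follows.

For the last claim take $q=1/\theta_N$ and $\phi=\sum_y\phi_y$. Summing \eqref{flux} over $y$ gives $\theta_Nr_N(x)\{1-\rho(\phi)\}=\mu^x(\phi)$. Since $\phi\to r(x)/(1+r(x))$ uniformly on $W$, we get $\theta_Nr_N(x)\to r(x)$. Then \eqref{flux} gives $\theta_Nr_N(x,y)\to r(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
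By Lemma \ref{l82}(a), for every $F:\E\to[0,1]$,
\begin{equation}\label{res}
\mu\,|L^WF-L^\E F|\le c\,\nu^x\quad\text{on }W\;.
\end{equation}

(a) Take $q=s\,r_N(x)$. Since $r_N(x)\mu=c\mu^x$ on $W$,
\[
\mu\,|L^W\phi_y|\le c(s\mu^x+\nu^x)\le3(1+s)c\,\pi\;.
\]
Lemma \ref{l83}, applied to $\pm\phi_y$ and to the trace on $W$, bounds the oscillation of $\phi_y$ on $W$ by $24(1+s)I$. By \eqref{flux}, $r_N(x,y)/[(1+s)r_N(x)]$ is an average of the values of $\phi_y$ on $W$. This proves \eqref{err}.

Let $\psi(\eta)=\bP_\eta[H_{\breve\E^x}<H_A]$. It vanishes on $A$, and $L^\E\psi=0$ on $W\setminus A$. Hence $-\mu L^W\psi\le c\nu^x$ on $W$. If $m$ is a median of $\psi$ under $\pi$, Lemma \ref{l83} gives $\sup_W\psi\le m+12I$. If $m>0$, Lemma \ref{l81} gives
\begin{equation}\label{med}
m\,\Cap(\{\psi\ge m\}\cap W,A)\le c\;.
\end{equation}
Thus $m\le c/\Cap(\pi,\delta)\le I/\delta$.

(b) By Lemma \ref{l31} it is enough to derive \eqref{lap} from ({\bf H0}). If $r(x)>0$, use \eqref{err} with $s/[\theta_Nr_N(x)]$ in place of $s$. If $r(x)=0$, fix $s'>0$. For large $N$ we have $s/\theta_N\ge s'r_N(x)$, so \eqref{err} gives
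\[
\limsup_N\,\sup_{\eta\in W}\bE_\eta[e^{-sT/\theta_N}]\le(1+s')^{-1}\;.
\]
Now let $s'\to\infty$.

(c) Let
\begin{equation}\label{u}
u(\eta)=\bE_\eta\int_0^\infty e^{-t}\,\one_\Delta(\eta_{t\theta_N})\,dt\;.
\end{equation}
Then $\mu(u)=\mu(\Delta)$ and $|Lu|\le1/\theta_N$. By Dynkin's formula, $|\bE_\zeta[u(\eta_{H_\E})]-u(\zeta)|\le\bE_\zeta[H_\E]/\theta_N$. Hence \eqref{trace} gives $\mu|L^\E u|\le(\mu+\beta)/\theta_N$ on $\E$. By \eqref{beta} and \eqref{res},
\[
\mu\,|L^Wu|\le3\Big\{\frac{\mu(W)+\mu(\Delta)}{\theta_N}+c\Big\}\pi\;.
\]
The expression in braces is $O(c)$, by ({\bf H2}) and because $\theta_Nc/\mu(W)\to r(x)>0$. By Lemma \ref{l83} the oscillation of $u$ on $W$ is $O(I)$. Since $\mu^x(u)\le\mu(\Delta)/\mu(W)\to0$, we conclude that $\sup_Wu\to0$, which implies ({\bf M3}) for $x$.
\end{proof}

To recover \cite[Theorem 2.1]{bl2}, let $A,B\subset W$ be disjoint and nonempty. The equilibrium potential $h_{A,B}$ equals $1$ on $A$ and $0$ on $B$, so its value at $\xi^x$ differs by at least $1/2$ from its value at some $\eta\in A\cup B$. By \eqref{level}, $\Cap(\xi^x)\le2\,\Cap(A,B)$. Thus $I\le c/\Cap(\xi^x)$, and ({\bf H1}) implies $({\bf H1}^*)$ for every $\pi$. Moreover, \eqref{med} gives $m\le2c/\Cap(\xi^x)$ for every nonempty $A$, which proves ({\bf M1}) for arbitrary metapoints.

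\section{Proof of Theorems \ref{t2} and \ref{t3}}

Multiplying the jump rates by $\theta_N$ multiplies the capacities by $\theta_N$. We therefore assume in this section and in the next one that $\theta_N=1$.

\begin{lemma}\label{l41}
Conditions {\rm({\bf L})} and {\rm({\bf K2})} are equivalent.
\end{lemma}

\begin{proof}
We work with the trace on $W=\E^x$, for which $\mu^x$ is stationary. Assume ({\bf K2}), let $\mu^x(A)\ge\delta$ and put $\psi(\eta)=1-\bE_\eta[e^{-H_A}]$. As $\psi=0$ on $A$ and $-L^W\psi\le1$, Lemma \ref{l81} gives $t\,\Cap(\{\psi\ge t\},A)\le\mu(W)$ for $t>0$. By ({\bf K2}), $\mu^x(\psi\ge t)\to0$ uniformly in $A$. This proves ({\bf L}).

Assume ({\bf L}), and let $A,B\subset W$ be disjoint, with $\mu^x(A),\mu^x(B)\ge\delta$. Divide $[0,1]$ into $2k$ equal intervals. With probability tending to $1$, uniformly in $A$ and $B$, the stationary trace visits both sets in each interval. It then makes at least $k$ crossings from $A$ to $B$. By (P4), $\Cap(A,B)/\mu(W)\ge k(1-o(1))$, and $k$ is arbitrary.
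\end{proof}

In the next two results we assume ({\bf K2}) and that, for some constant $K$,
\begin{equation}\label{bdd}
c_N(x)\le K\mu(\E^x)\quad\text{for all }x\in S\;.
\end{equation}

\begin{lemma}\label{l42}
For each $\epsilon>0$ there is a sequence $\alpha_N\to0$ with the following property. If $F:\E\to[0,1]$ satisfies $|L^\E F|\le1$ on $\E^x$, and $m$ is a median of $F$ under $\mu^x$, then $\mu^x(|F-m|\ge\epsilon)\le\alpha_N$.
\end{lemma}

\begin{proof}
Let $W=\E^x$. By \eqref{res} and \eqref{bdd}, $\sum_W\mu|L^WF|\le(1+K)\mu(W)$. By Lemma \ref{l81}, the capacity between $\{F\ge m+\epsilon\}\cap W$ and $\{F\le m\}\cap W$ is at most $(1+K)\mu(W)/\epsilon$. The second set has $\mu^x$-measure at least $1/2$. By ({\bf K2}), the $\mu^x$-measure of the first one vanishes uniformly in $F$. The same argument applies to $1-F$.
\end{proof}

Given nonempty sets $\C^x\subset\E^x$ with union $\C$, let $F_z$, $z\in S$, be the bounded solution of
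\[
(1-L^\C)F_z=\one_{\C^z}\quad\text{on }\C\;,
\]
and put $\omega_N=\max_{x,z}\osc_{\C^x}F_z$. Lemma \ref{l42} suggests removing the points at which these functions are far from their medians. But the functions change when points are removed, and the next proof has to deal with this circularity.

\begin{proposition}\label{p43}
There are cores such that $\omega_N\to0$. If the wells have comparable measures and {\rm({\bf H2})} holds for all $x$, the cores can be chosen so that also
\begin{equation}\label{out}
\sup_{\eta\in\C}\bE_\eta\int_0^\infty e^{-t}\,\one\{\eta_t\notin\C\}\,dt\to0\;.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and a subsequence. We construct, along a further subsequence, cores for which $\omega_N$, and in the second case the supremum in \eqref{out}, is eventually at most $C_\kappa\epsilon$. This suffices. Indeed, it shows that the infimum, over all choices of the sets $\C^x$, of the sum of these quantities and of $\max_x\mu^x(\E^x\setminus\C^x)$ tends to $0$.

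We may assume that all the ratios $\mu(\E^x)/\mu(\E^y)$ converge in $[0,\infty]$. This divides $S$ into classes $S_1,\dots,S_p$ of wells of comparable measures, each class being negligible with respect to the previous ones. We construct the cores class by class. Throughout, $\eta_t$ stands for the trace on $\E$, and we use an independent Poisson clock of rate $1$.

\smallskip\noindent\emph{Step 1: two estimates.} Suppose that the cores of the classes $S_i$, $i<j$, have been defined, and let $\C_<$ be their union. Let $V$ be the union of the wells of $S_j$, and $U$ the union of the wells of the later classes. Let $\tau$ be the first ring of the clock at which the chain is in $V$, and put $\sigma=\tau\wedge H_{\C_<}$. For $Z\subset V\cup\C_<$ define
\[
\psi_Z(\eta)=\bP_\eta[\eta_\sigma\in Z]\;,\qquad \ell(\eta)=\bP_\eta[H_U<\sigma]\;.
\]
On $V$ we have $L^\E\psi_Z=\psi_Z-\one_Z$, so Lemma \ref{l42} applies to $\psi_Z$ on each well of $S_j$. We claim that
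\begin{equation}\label{two}
\sum_V\mu\,\psi_Z\le\mu(Z)\ \text{ for }Z\subset V\;,\qquad \sum_V\mu\,\ell=o(\mu(V))\;.
\end{equation}
The first bound holds because $\psi_Z(\eta)\le\bP_\eta[\eta_\tau\in Z]$, and $\eta_\tau$ is the position of the trace on $V$ at an independent exponential time. For the second one, note that $\ell(\eta)$ is at most the expected number of jumps from $V$ to $U$ made by the trace on $V\cup U$ before such a time. By stationarity, (P1) and \eqref{bdd},
\[
\sum_V\mu\,\ell\le\Cap(V,U)\le K\mu(U)=o(\mu(V))\;.
\]

\smallskip\noindent\emph{Step 2: pruning.} Call test functions the functions $\psi_{\E^y}$, $y\in S_j$, and $\psi_{\C^y}$, $y\in S_i$, $i<j$. Let $Z_0$ be the set of points $\eta\in\E^x$, $x\in S_j$, at which $\ell>\epsilon$, or at which some test function differs by at least $\epsilon$ from a fixed median under $\mu^x$. By \eqref{two} and Lemma \ref{l42}, $\mu(Z_0)=o(\mu(V))$. Define recursively
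\[
Z_{n+1}=Z_0\cup\{\eta\in V:\psi_{Z_n}(\eta)>2\epsilon\}\;.
\]
These sets increase, since $\psi_Z$ is monotone in $Z$. Let $Z_\infty$ be their union and $b_N=\mu(Z_0)+\alpha_N\mu(V)$. Take $N$ so large that $b_N\le(\epsilon/2)\mu(\E^x)$ for all $x\in S_j$.

We show by induction that $\mu(Z_n)\le b_N$. If this holds for $n$, then $\mu^x(\psi_{Z_n})\le\epsilon/2$ by \eqref{two}, so the medians of $\psi_{Z_n}$ under $\mu^x$ are at most $\epsilon$. By Lemma \ref{l42}, $\mu^x(\psi_{Z_n}>2\epsilon)\le\alpha_N$ for each $x\in S_j$. Hence $\mu(Z_{n+1})\le b_N$.

It follows that the sets $\C^x=\E^x\setminus Z_\infty$, $x\in S_j$, are cores. By construction and monotone convergence, on $\C^x$ each test function oscillates by at most $2\epsilon$, and
\begin{equation}\label{good}
\ell\le\epsilon\;,\qquad\psi_{Z_\infty}\le2\epsilon\;.
\end{equation}

\smallskip\noindent\emph{Step 3: the resolvent.} Now let all the cores be defined, and fix $z\in S$. Then $F_z(\eta)$ is the probability that the chain is in $\C^z$ at the first ring at which it is in $\C$. Let $o_j$ be the largest oscillation of $F_z$ on a core of one of the first $j$ classes, with $o_0=0$. Fix $j$ and resume the notation of Steps 1 and 2. Put $f(y)=\one\{y=z\}$ for $y\in S_j$. For $y$ in an earlier class, let $f(y)$ be any value of $F_z$ on $\C^y$.

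Start from $\eta\in\C^x$, $x\in S_j$. By \eqref{good}, with probability at least $1-3\epsilon$ we have $\sigma<H_U$ and $\eta_\sigma\notin Z_\infty$. On this event no ring occurs in $\C$ before $\sigma$. Moreover, either $\sigma$ is a ring in a core of $S_j$, or the chain enters $\C_<$ at time $\sigma$. By the strong Markov property,
\[
\Big|F_z(\eta)-\sum_{y\in S_j}f(y)\psi_{\E^y}(\eta)-\sum_{i<j}\sum_{y\in S_i}f(y)\psi_{\C^y}(\eta)\Big|\le3\epsilon+o_{j-1}\;.
\]
Therefore $o_j\le2o_{j-1}+(6+2\kappa)\epsilon$, and $\omega_N\le C_\kappa\epsilon$.

\smallskip\noindent\emph{Step 4: the time spent outside the cores.} If the measures are comparable, then $p=1$ and $V=\E$. Add to $Z_0$ the points of $\E$ at which the function $u$ of \eqref{u} exceeds $\epsilon$. Their measure is at most $\mu(\Delta)/\epsilon$, which is $o(\mu(V))$ by ({\bf H2}), so Steps 2 and 3 are unaffected. The time spent in $\E$ up to time $t$ is at most $t$. Hence, for $\eta\in\C$, the expectation in \eqref{out} is at most $u(\eta)+\psi_{Z_\infty}(\eta)\le3\epsilon$.
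\end{proof}

Let $\LL_N$ be the generator on $S$ with rates $r^\C_N$.

\begin{lemma}\label{l44}
Suppose that $\omega_N\to0$ and that the rates $r^\C_N$ are bounded. For each $y$ there is a function $\Phi_y$ on $\C$ such that, uniformly on each $\C^x$,
\begin{equation}\label{test}
\Phi_y=\one_y(x)+o(1)\;,\qquad L^\C\Phi_y=(\LL_N\one_y)(x)+o(1)\;.
\end{equation}
Moreover, the cores satisfy {\rm({\bf M2})} along every subsequence along which $r^\C_N$ converges.
\end{lemma}

\begin{proof}
Let $f_z(x)$ be any value of $F_z$ on $\C^x$. Average the equation for $F_z$ over $\C^x$ and use \eqref{avg} to get $(1-\LL_N)f_z=\one_z+o(1)$. As $(1-\LL_N)^{-1}$ is a contraction in the uniform norm, $f_z=(1-\LL_N)^{-1}\one_z+o(1)$. Let $g=(1-\LL_N)\one_y$, which is bounded, and $\Phi_y=\sum_zg(z)F_z$. The first relation in \eqref{test} follows. So does the second, since $L^\C\Phi_y=\Phi_y-g(x)$ on $\C^x$.

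Let $T$ and $Y$ now refer to the cores. Fix $s>0$, $x\ne y$ and $\eta\in\C^x$. Put $\phi_y=\bE_\eta[e^{-sT};Y=y]$ and $\phi=\sum_y\phi_y$. Dynkin's formula for $e^{-st}\Phi_y$, stopped at $T$, and \eqref{test} give
\[
\phi_y=r^\C_N(x,y)\,\frac{1-\phi}{s}+o(1)
\]
uniformly in $\eta$. Summing over $y$ gives $(1-\phi)/s=1/(s+r^\C_N(x))+o(1)$. Thus \eqref{lap} holds whenever the rates converge, and Lemma \ref{l31} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that essential tunneling holds. Lemma \ref{l41} gives ({\bf K2}). By Lemma \ref{l31}, every subsequence has a further one along which $r^\C_N$ converges. These rates are therefore bounded, which is ({\bf K1}) with $A^x=\C^x$. The same lemma shows that the rates of any subsequential limit are the limits of $r^\C_N$. This proves the second sentence of the theorem.

Conversely, assume ({\bf K1}) and ({\bf K2}). Lemma \ref{l41} gives ({\bf L}). Let $h_x=h_{A^x,\breve A^x}$, so that $\sum_xh_x=1$, and let $\tilde\E^x=\E^x\cap\{h_x\ge3/4\}$. Since $h_x\le1/4$ on $\tilde\E^y$ for $y\ne x$, \eqref{level} gives
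\[
\Cap\Big(\tilde\E^x,\bigcup_{y\ne x}\tilde\E^y\Big)\le2\,\Cap(A^x,\breve A^x)\;,\qquad
\Cap(A^x,\E^x\setminus\tilde\E^x)\le4\,\Cap(A^x,\breve A^x)\;.
\]
By the second bound and ({\bf K2}), $\mu^x(\tilde\E^x)\to1$. The sets $\tilde\E^x$ therefore inherit ({\bf K2}), and they inherit ({\bf H2}) when the measures are comparable. By the first bound they satisfy \eqref{bdd}.

Apply Proposition \ref{p43} to these sets. The rates of the resulting cores are bounded, by \eqref{bdd} and the monotonicity of the capacity. Lemma \ref{l44} then gives essential tunneling, and \eqref{out} gives ({\bf M3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Assume (i). Choose disjoint sets $A^1,\dots,A^\kappa$ of measure at least $\delta_0>0$ whose mutual capacities are bounded. By subadditivity, $\Cap(A^x,\breve A^x)\le K$ for some $K$. Let $h_x=h_{A^x,\breve A^x}$ and $\E^x=\{h_x\ge3/4\}$. These sets are disjoint, and by \eqref{level},
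\[
c_N(x)\le2K\;,\qquad\Cap(A^x,\Delta)\le4K\;.
\]
If $\mu(\Delta)$ did not vanish, the $\kappa+1$ sets $A^1,\dots,A^\kappa,\Delta$ would contradict (i). If ({\bf K2}) failed along a subsequence for two sets $A,B\subset\E^x$, then the sets $A$, $B$ and $\E^y$, $y\ne x$, would contradict (i). Hence Theorem \ref{t2} applies, including its last part. Its cores inherit ({\bf K2}), and thus ({\bf L}). They are the wells required in (ii).

Assume (ii). By Theorem \ref{t2}, ({\bf K1}) and ({\bf K2}) hold, and ({\bf K1}) gives the first half of (i). Take $\kappa+1$ disjoint sets of measure at least $\delta$. For large $N$ each of them meets some well in a set of measure at least $\delta/2\kappa$, and two of them do so in the same well. Thus $\Gamma_N(\kappa+1,\delta)\ge\min_x\Cap(\mu^x,\delta/2\kappa)\to\infty$.
\end{proof}

\section{A variational formula for the jump rates}

We prove here Proposition \ref{p1}. Note that $\mathfrak c_N(A)=\sum_{x\ne y}J^A(x,y)$.

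\begin{lemma}\label{l51}
If $B^z\subset A^z$ for all $z$, then $|J^A(x,y)-J^B(x,y)|\le2\{\mathfrak c_N(A)-\mathfrak c_N(B)\}$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $J^A(x,y)$ is the long run frequency with which the label of the last visited set of the family $A$ changes from $x$ to $y$. Cut the trajectory at its successive visits to $\bigcup_zB^z$. A piece contains $j\in\{0,1\}$ changes of label for $B$, and $k\ge j$ changes for $A$. If $k=j$, the changes are the same for both families. Otherwise $k\ge2$, and the two numbers of changes from $x$ to $y$ differ by at most $k\le2(k-j)$. It remains to sum over the pieces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
By Theorem \ref{t2}, ({\bf K2}) holds and $r^\C_N$ is bounded. The value $F_z(\eta)$ is the expectation of the bounded continuous functional $\int_0^\infty e^{-t}\one\{X_t=z\}\,dt$ of the order process of the cores. Hence $\omega_N\to0$, and \eqref{test} is available.

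Let $A$ be admissible, and let $B^z=A^z\cap\C^z$. These sets are large; denote their union by $B$. We claim that, for $x\ne y$,
\begin{equation}\label{same}
J^B(x,y)=J^\C(x,y)+o(\mu(\E))\;.
\end{equation}
Let $h^*$ be the equilibrium potential between $B^x$ and $\breve B^x$ for the adjoint of the trace on $\C$. This adjoint generator maps $h^*$ to a function which vanishes off $B$ and which equals $(L^B)^*\one_{B^x}$ on $B$. Therefore
\begin{equation}\label{pair}
\sum_\C\mu\,h^*L^\C\Phi_y=\sum_{B^x}\mu\,L^B\Phi_y\;.
\end{equation}
We have $\Cap(B^x,\breve B^x)\le\Cap(\C^x,\breve\C^x)=O(\mu(\E))$. By \eqref{avg} and \eqref{test}, the right side of \eqref{pair} is thus $J^B(x,y)+o(\mu(\E))$.

By \eqref{level} for the adjoint chain, for each $\epsilon>0$ both $\Cap(B^x,\{h^*\le1-\epsilon\})$ and $\Cap(\{h^*\ge\epsilon\},\breve B^x)$ are $O(\mu(\E))$. As the measures are comparable, ({\bf K2}) yields $\sum_\C\mu|h^*-\one_{\C^x}|=o(\mu(\E))$. By \eqref{test}, the left side of \eqref{pair} is $J^\C(x,y)+o(\mu(\E))$. This proves \eqref{same}.

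By monotonicity and \eqref{same}, $\mathfrak c_N(A)\ge\mathfrak c_N(B)=\mathfrak c_N(\C)+o(\mu(\E))$. This holds for every sequence of admissible families, and $\C$ is admissible for large $N$. Hence $\mathfrak c^*_N=\mathfrak c_N(\C)+o(\mu(\E))$. The implication from left to right follows by summing over $x\ne y$. The converse follows from Lemma \ref{l51} and \eqref{same}.
\end{proof}

\section{Birth and death processes and other examples}\label{s6}

In all the examples of this section $\theta_N=1$.

\subsection*{The bound \eqref{err} has the right order}
Let $\E^1=\{0,\dots,n\}$ and $\E^2=\{b\}$. Consider the reversible chain with weights $2^{-k}$ at $k$ and $1$ at $b$, and with conductances $\gamma_k$ on the edge $\{k-1,k\}$ and $1$ on the edge $\{0,b\}$. Here $n$ and $\gamma_k$ may depend on $N$. Then $r:=r_N(1)\in[1/2,1]$ and $\nu^1=\delta_0$. Take $\pi^1=(\mu^1+\delta_0)/2$. A set of $\pi^1$-measure at least $\delta$ contains a point $k$ with $2^{-k}\ge\delta$. Therefore
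\[
\frac{c_N(1)}{\Cap(\pi^1,\delta)}\le\sum_{k:\,2^{-k}\ge\delta}\frac1{\gamma_k}\;,\qquad
I:=I_N(1)\le\sum_{k=1}^n\frac{2^{-k}}{\gamma_k}\le\bE_n[H_0]\;.
\]

Let $\phi(k)=\bE_k[e^{-rT}]$ and $v(k)=\bE_k[e^{-rH_0}]$, so that $\phi=\phi(0)v$. The function $v$ is decreasing, and Dynkin's formula gives $1-v(n)\ge r\,v(n)\bE_n[H_0]$. By \eqref{flux}, $\phi(0)\ge1/2$. Hence
\begin{equation}\label{low}
\phi(0)-\phi(n)\ge\frac{\bE_n[H_0]}{4+2\bE_n[H_0]}\ge\frac I{4+2I}\;.
\end{equation}
For $s=1$ the left side of \eqref{err} is thus at least $I/(8+4I)$ at one of the points $0$, $n$. In this family $({\bf H1}^*)$ is necessary for ({\bf M2}).

Take in particular $n=N$ and $\gamma_k=N2^{-k}$. The integrand of $I$ is at most $2/(N\delta)$, so ({\bf K1}) and ({\bf K2}) hold. But $\bE_n[H_0]\ge1$, and by \eqref{low} the full wells do not satisfy ({\bf M2}).

\subsection*{Wells which neither mix nor visit points}
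Let $E_N=\{1,2\}\times\mathbb Z_N\times\{1,\dots,N\}$, the first coordinate being the label of the well. The chain steps from $(x,i,a)$ to $(x,i+1,a')$ at rate $\sqrt N$ for each $a'$. It jumps to $(3-x,i,a)$ at a rate $w_N(i,a)\in[0,1]$ whose average converges to a positive limit. The measure $\mu$ is uniform and ({\bf H0}) holds.

Capacities between points are $O(N^{-1/2})$, so ({\bf H1}) fails. The coordinate $i$ is a Poisson process of rate $N^{3/2}$ taken modulo $N$. The mixing time in a well, and the relaxation time of the symmetrized dynamics, are therefore at least of order $\sqrt N$.

Let $A,B\subset\E^x$ be disjoint, of $\mu^x$-measure at least $\delta$. We may assume that $\delta\ge N^{-2}$. Dominate the changes of well by a clock of rate $1$. For large $N$, with probability at least $1/4$, the stationary chain starts in $\E^x$ and makes $2N$ steps in the time $4/\sqrt N$, while this clock does not ring. A block of $N$ steps misses a set of $\mu^x$-measure $\delta$ with probability at most $e^{-N\delta}$. By (P4),
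\[
\Cap(A,B)\ge\tfrac1{16}\sqrt N\,(1-e^{-N\delta})^2\;.
\]
For $\pi^x=(\mu^x+\nu^x)/2\le C\mu^x$ this gives $I_N(x)=O(N^{-1/2})$, and Theorem \ref{t1} applies.

\subsection*{Cores cannot be avoided}
Let the chain jump from $b$ to $a'$ at rate $1$, from $a'$ to $a$ at rate $N$, and from $a$ to $b$ at rate $1$. With wells $\{a,a'\}$ and $\{b\}$ it satisfies ({\bf M1}), ({\bf M2}), ({\bf M3}) and ({\bf L}). Its adjoint jumps from $a'$ to $b$ at rate $N$, and so violates ({\bf M2}). The two chains have the same stationary measure and the same capacities. No condition on these data can therefore characterize tunneling for prescribed wells.

\subsection*{Comparable measures are needed for ({\bf M3})}
Let the jumps $a\to d$, $d\to b$ and $b\to e$ have rate $1$. Let $e\to b$ have rate $N^{-1}$, and $e\to a$ rate $N^{-2}$. The weights of $a,d,b,e$ are $N^{-2}$, $N^{-2}$, $N^{-1}+N^{-2}$, $1$. The wells $\{a\}$, $\{d,b\}$, $\{e\}$ satisfy ({\bf K1}) and ({\bf K2}), and $\Delta$ is empty.

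If $d$ is kept in the core, ({\bf M2}) fails from $d$. If it is removed, ({\bf M3}) fails from $a$. The adjoint chain, on the other hand, enters $d$ only from $b$, at rate $1/(N+1)$, and the cores $\{a\},\{b\},\{e\}$ satisfy both properties. Thus, for wells of different orders of magnitude, the measure and the capacities do not decide whether cores satisfying ({\bf M3}) exist.

\section{Critical zero range processes}\label{s7}

Let $p$ be the jump rates of an irreducible chain $X$ on $S$ whose stationary measure is uniform, and let $\Cap_X$ be its capacity. We do not assume that $p$ is symmetric. Put $a(0)=1$ and $a(k)=k$ for $k\ge1$. Let $E_N$ be the set of configurations $\eta$ of $N$ particles on $S$. If $\eta_x\ge1$, a particle jumps from $x$ to $y$ at rate $p(x,y)a(\eta_x)/a(\eta_x-1)$. The stationary measure is $\mu=w/Z_N$, where $w(\eta)=\prod_x1/a(\eta_x)$. Let
\[
\ell=\lfloor N/\log N\rfloor\;,\qquad\E^x=\{\eta:\eta_x\ge N-\ell\}\;,\qquad\theta_N=N^2\log N\;.
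\]
The measure does not depend on $p$, and $\mu(\E^x)\to1/\kappa$ by \cite[Section 3]{lms1}. Summing $w$ over $\E^x$ then gives $Z_N\sim\kappa(\log N)^{\kappa-1}/N$.

\begin{proposition}
There are cores which satisfy {\rm({\bf M2})} and {\rm({\bf M3})} on the scale $N^2\log N$, with rates $r(x,y)=6\kappa\,\Cap_X(x,y)$.
\end{proposition}

For symmetric $p$ these rates were obtained in \cite{lms1, lms2}. The test function below is of the type used in \cite{blz, seo, lms1}.

\begin{proof}
For $\zeta\in E_{N-1}$ let $F_\zeta(z)=F(\zeta+e_z)$, where $e_z$ is one particle at $z$. Let $Q(u,v)=\sum_{z,z'}p(z,z')u(z)\{v(z)-v(z')\}$. The change of variables $\eta=\zeta+e_z$ gives
\begin{equation}\label{zr}
\<G,-LF\>_\mu=\frac1{Z_N}\sum_{\zeta\in E_{N-1}}w(\zeta)\,Q(G_\zeta,F_\zeta)\;.
\end{equation}
Since the uniform measure is stationary for the irreducible chain $X$, we have $|Q(u,v)|\le C\osc u\,\osc v$ and $Q(v,v)\ge C^{-1}(\osc v)^2$. Hence $L$ satisfies a sector condition uniformly in $N$. Write $D(F)=\<F,-LF\>_\mu$.

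\smallskip\noindent\emph{Step 1: condition} ({\bf K2}). By the Schwarz inequality,
\[
\sum_{k\le\ell}\frac{\{f(k)-f(0)\}^2}{a(k)}\le\ell^2\sum_{k<\ell}\frac{\{f(k+1)-f(k)\}^2}{a(k)}\;.
\]
On the box $\{\eta:\eta_y\le\ell\text{ for all }y\ne x\}$, which contains $\E^x$, the measure $\mu$ is comparable to a product of probability measures proportional to $1/a$. Tensorization and \eqref{zr} give ${\rm Var}_{\mu^x}F\le C\ell^2D(F)$. By (P2), $\Cap(\mu^x,\delta)\ge\delta/(2C\ell^2)$. As $\theta_N/\ell^2\to\infty$, ({\bf K2}) holds.

\smallskip\noindent\emph{Step 2: condition} ({\bf K1}). Fix $x\in S$ and $0<\epsilon<1/8$. Take a smooth $\chi:\mathbb R\to[0,1]$ supported in $[\epsilon,1-\epsilon]$ and equal to $1$ on $[2\epsilon,1-2\epsilon]$. Put $H(t)=\int_0^t6s(1-s)\chi(s)\,ds$, so that $H(1)=1+O(\epsilon)$. Take a smooth $\varphi$ which vanishes on $(-\infty,1-\epsilon/2]$ and has $\varphi(1)=1$. For $y\neq x$, let $h_y(z)$ be the probability that the adjoint of $X$, started at $z$, reaches $x$ before $y$. Define $G(\eta)=g(\eta/N)$, where
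\[
g(u)=H(u_x)+H'(u_x)\sum_{y\ne x}\varphi(u_x+u_y)\sum_{z\ne x,y}h_y(z)u_z\;.
\]
For large $N$, $G=H(1)$ on $\E^x$ and $G=0$ on $\breve\E^x$. On the edge $u_x+u_y=1$ of the simplex, $\nabla g(u)=H'(u_x)h_y$.

The function $G_\zeta$ has oscillation $O(1/N)$, and it is constant for $\zeta$ outside the set $B=\{\epsilon/2\le\zeta_x/N\le1-\epsilon/2\}$. Given $y\ne x$, write $\zeta'$ for the restriction of $\zeta$ to $S\setminus\{x,y\}$, and let $B_y=B\cap\{|\zeta'|\le\ell\}$. These sets are disjoint for large $N$. A configuration of $B$ has two coordinates of order $N$. If it lies in no $B_y$, it has a third coordinate larger than $\ell/\kappa$. Summing the weights,
\begin{equation}\label{mass}
\frac{w(B)}{Z_N}=O\Big(\frac1{\log N}\Big)\;,\qquad
\frac{w(B\setminus\bigcup_yB_y)}{Z_N}=O\Big(\frac{\log\log N}{(\log N)^2}\Big)\;.
\end{equation}
Thus $D(G)=O(1/\theta_N)$, and ({\bf K1}) follows from (P2). Theorem \ref{t2} provides cores which satisfy ({\bf M3}), and ({\bf M2}) along subsequences.

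\smallskip\noindent\emph{Step 3: the rates.} Let $\LL$ be the generator of a subsequential limit. Fix $z\in S$, let $(1-\theta_NL)F=\one_{\C^z}$, and let $f=(1-\LL)^{-1}\one_z$. By ({\bf M2}) and ({\bf M3}), $F\to f(y)$ uniformly on each $\C^y$. From the equation for $F$ we get $\theta_ND(F)\le1$ and
\begin{equation}\label{lhs}
\theta_N\<G,-LF\>_\mu=\<G,\one_{\C^z}-F\>_\mu\to-\kappa^{-1}H(1)\,(\LL f)(x)\;.
\end{equation}

Put $V_\zeta=6N^{-3}\zeta_x\zeta_y\chi(\zeta_x/N)h_y$ on $B_y$, and $V_\zeta=0$ elsewhere. Then $\osc(G_\zeta-V_\zeta)$ is uniformly $o(1/N)$ on $\bigcup_yB_y$. By \eqref{mass} and the Schwarz inequality, replacing $G_\zeta$ by $V_\zeta$ in \eqref{zr} changes $\theta_N\<G,-LF\>_\mu$ by $o(1)$.

Given $y$ and $\zeta'$, let $M=N-|\zeta'|$. Let $F_k$ be the value of $F$ at the configuration with $k$ particles at $x$, $M-k$ particles at $y$, and $\zeta'$ elsewhere. Let ${\rm Av}$ denote the average over $|\zeta'|\le\ell$ with weights $w(\zeta')$. The sum of these weights is asymptotic to $(\log N)^{\kappa-2}$. Since $Q(h_y,v)=\kappa\,\Cap_X(x,y)\{v(x)-v(y)\}$, we obtain
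\begin{equation}\label{rhs}
\theta_N\<G,-LF\>_\mu=(6+o(1))\sum_{y\ne x}\Cap_X(x,y)\,{\rm Av}\sum_k\chi(k/N)(F_{k+1}-F_k)+o(1)\;.
\end{equation}

By \eqref{zr} and the bound on $D(F)$,
\[
{\rm Av}\sum_{k<M}\frac{(F_{k+1}-F_k)^2}{a(k)a(M-1-k)}\le CN^{-3}\;.
\]
Hence, by the Schwarz inequality, the sum of ${\rm Av}|F_{k+1}-F_k|$ over $k/N\notin[2\epsilon,1-2\epsilon]$ is $O(\epsilon)$. For any $j\le\ell$, the average in \eqref{rhs} therefore equals ${\rm Av}(F_{M-j}-F_j)+O(\epsilon)$.

Now average over $j\le\ell$ with weights $1/a(j)$. The two configurations then have laws bounded by $C\mu$, carried by $\{\eta_x\ge N-2\ell\}$ and $\{\eta_y\ge N-2\ell\}$. Up to sets of vanishing measure, these are $\C^x$ and $\C^y$. The average in \eqref{rhs} is thus $f(x)-f(y)+O(\epsilon)+o(1)$. Comparing with \eqref{lhs} and letting $\epsilon\to0$,
\[
(\LL f)(x)=6\kappa\sum_{y\ne x}\Cap_X(x,y)\{f(y)-f(x)\}\;.
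\]
As $z$ varies, the functions $f$ span $\mathbb R^S$. All subsequential limits therefore have the announced rates.
\end{proof}

\section{Potential theory for positive recurrent processes}\label{s8}

We fix here one irreducible, positive recurrent chain on a countable set $E$, with a finite invariant measure $\mu$ such that $\sum\mu\lambda<\infty$. A star refers to the adjoint chain. We write $D(F)=\<F,-LF\>_\mu$ and $h_{A,B}(\eta)=\bP_\eta[H_A<H_B]$. We use the following known facts; see \cite[Section 2]{gl}, \cite[Section 6]{bl1} and \cite[Section 6]{bl2}.

\begin{itemize}
\item[(P1)] $\Cap(A,B)=\Cap(B,A)=\Cap^*(A,B)$. By its definition the capacity is monotone and subadditive in $B$, and hence also in $A$.

\item[(P2)] The capacity $\Cap^s(A,B)$ of the symmetric part is the infimum of $D(F)$ over the functions equal to $1$ on $A$ and to $0$ on $B$. We have $\Cap^s\le\Cap$. If the sector condition $\<G,LF\>^2_\mu\le C_0D(F)D(G)$ holds, then $\Cap\le C_0\,\Cap^s$.

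\item[(P3)] The generator of the trace on $W$ is
\begin{equation}\label{trace}
(L^WF)(\eta)=\sum_\zeta R(\eta,\zeta)\big\{\bE_\zeta[F(\eta_{H_W})]-F(\eta)\big\}\;.
\end{equation}
The restriction of $\mu$ to $W$, not normalized, is invariant for the trace. With this measure, the capacities between subsets of $W$ are those of the original chain. The trace of the adjoint is the adjoint of the trace.

\item[(P4)] A crossing from $A$ to $B$ is a jump from a point of $A$ after which the chain reaches $B$ before returning to $A$. By the definition of the capacity and the Markov property, the stationary chain starts on average $t\,\Cap(A,B)/\mu(E)$ crossings in $[0,t]$.
\end{itemize}

By (P3), the following lemmata apply to every trace.

\begin{lemma}\label{l81}
Let $F$ be bounded, with $F\ge b$ on $A$ and $F\le a$ on $B$, where $a<b$. Then
\[
(b-a)\,\Cap(A,B)\le\sum_{\eta\notin B}\mu(\eta)\,(-LF)^+(\eta)\;.
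\]
\end{lemma}

\begin{proof}
Let $h^*=h^*_{A,B}$. The signed measure $-\mu L^*h^*$ vanishes outside $A\cup B$. On $A$ it is nonnegative, with mass $\Cap^*(A,B)$. On $B$ it is nonpositive, with mass $-\Cap^*(B,A)$. By (P1),
\[
(b-a)\,\Cap(A,B)\le\<-L^*h^*,F\>_\mu=\<h^*,-LF\>_\mu\;.
\]
All sums converge absolutely because $\sum\mu\lambda<\infty$. It remains to note that $0\le h^*\le\one_{B^c}$.
\end{proof}

For $h=h_{A,B}$ the measure $\mu(-Lh)^+$ has mass $\Cap(A,B)$. Hence, for $0\le a<b\le1$,
\begin{equation}\label{level}
\Cap(\{h\ge b\},\{h\le a\})\le\frac{\Cap(A,B)}{b-a}\;.
\end{equation}

\begin{lemma}\label{l82}
Let $W$ be a nonempty proper subset of $E$.

{\rm (a)} If $F:E\to[0,1]$, then $|L^WF-LF|\le R(\cdot,W^c)$ on $W$.

{\rm (b)} If $F$ is bounded, then
\[
\sum_W\mu\,LF=\sum_{\eta\in W,\,\zeta\notin W}\mu(\eta)R(\eta,\zeta)F(\zeta)-\sum_{\zeta\notin W,\,\eta\in W}\mu(\zeta)R(\zeta,\eta)F(\eta)\;.
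\]
\end{lemma}

\begin{proof}
By \eqref{trace}, the difference in (a) is $\sum_{\zeta\notin W}R(\eta,\zeta)\{\bE_\zeta[F(\eta_{H_W})]-F(\zeta)\}$. For (b), write
\[
\mu(\eta)LF(\eta)=\sum_{\zeta\ne\eta}\mu(\eta)R(\eta,\zeta)F(\zeta)-\sum_{\zeta\ne\eta}\mu(\zeta)R(\zeta,\eta)F(\eta)\;,
\]
which holds by stationarity. When we sum over $\eta\in W$, the terms with $\zeta\in W$ cancel.
\end{proof}

Taking $F=1$ in (b) shows that the flows out of $W$ and into $W$ both equal $\Cap(W,W^c)$. Consequently, if the sets $B^z$ form a partition of $E$ and $|F-f(z)|\le\omega$ on each $B^z$, then
\begin{equation}\label{avg}
\Big|\sum_{B^x}\mu\,LF-\sum_{y\ne x}J^B(x,y)\{f(y)-f(x)\}\Big|\le2\omega\,\Cap(B^x,\breve B^x)\;.
\end{equation}

\begin{lemma}\label{l83}
Let $\pi$ be a probability measure on $E$ with full support. Let $F$ be a bounded function with $-\mu LF\le M\pi$ for some $M>0$, and let $m$ be a median of $F$ under $\pi$. Then
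\[
\sup F-m\le4M\int_0^{1/2}\frac{d\delta}{\Cap(\pi,\delta)}\;.
\]
\end{lemma}

\begin{proof}
Put $t_1=m$ and $t_k=\sup\{t:\pi(F\ge t)\ge2^{-k}\}$ for $k\ge2$. This sequence is nondecreasing, and it converges to $\sup F$ because $\pi$ has full support. Moreover,
\[
\pi(F>t_k)\le2^{-k}\le\pi(F\ge t_k)\;.
\]
If $t_{k+1}>t_k$, apply Lemma \ref{l81} to the sets $\{F\ge t_{k+1}\}$ and $\{F\le t_k\}$. Both have $\pi$-measure at least $2^{-k-1}$. As the profile is nondecreasing,
\[
t_{k+1}-t_k\le\frac{M2^{-k}}{\Cap(\pi,2^{-k-1})}\le4M\int_{2^{-k-2}}^{2^{-k-1}}\frac{d\delta}{\Cap(\pi,\delta)}\;.
\]
Summing over $k\ge1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl1} J. Beltr\'an, C. Landim: Tunneling and metastability of continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114 (2010).

\bibitem{bl2} J. Beltr\'an, C. Landim: Tunneling and metastability of continuous time Markov chains II, the nonreversible case. J. Stat. Phys. {\bf 149}, 598--618 (2012). arXiv:1205.0445.

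\bibitem{blz} J. Beltr\'an, C. Landim: Metastability of reversible condensed zero range processes on a finite set. Probab. Theory Relat. Fields {\bf 152}, 781--807 (2012).

\bibitem{bl3} J. Beltr\'an, C. Landim: A martingale approach to metastability. Probab. Theory Relat. Fields {\bf 161}, 267--307 (2015).

\bibitem{bg} A. Bianchi, A. Gaudilli\`ere: Metastable states, quasi-stationary distributions and soft measures. Stoch. Proc. Appl. {\bf 126}, 1622--1680 (2016).

\bibitem{begk} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein: Metastability and low lying spectra in reversible Markov chains. Commun. Math. Phys. {\bf 228}, 219--255 (2002).

\bibitem{cgov} M. Cassandro, A. Galves, E. Olivieri, M. E. Vares: Metastable behavior of stochastic dynamics: a pathwise approach. J. Stat. Phys. {\bf 35}, 603--634 (1984).

\bibitem{gl} A. Gaudilli\`ere, C. Landim: A Dirichlet principle for non reversible Markov chains and some recurrence theorems. Probab. Theory Relat. Fields {\bf 158}, 55--89 (2014).

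\bibitem{kl} S. Kim, J. Lee: Metastability of interacting stochastic systems with countably many metastable states: beyond positive recurrence. arXiv:2609.02331 (2026).

\bibitem{lms1} C. Landim, D. Marcondes, I. Seo: Metastable behavior of weakly mixing Markov chains: the case of reversible, critical zero-range processes. Ann. Probab. {\bf 51} (2023). arXiv:2006.04214.

\bibitem{lms2} C. Landim, D. Marcondes, I. Seo: A resolvent approach to metastability. J. Eur. Math. Soc. {\bf 27} (2025). arXiv:2102.00998.

\bibitem{lot} J. R. Lee, S. Oveis Gharan, L. Trevisan: Multiway spectral partitioning and higher-order Cheeger inequalities. J. ACM {\bf 61}, Article 37 (2014).

\bibitem{lk} L. Lov\'asz, R. Kannan: Faster mixing via average conductance. Proc. 31st ACM Symposium on Theory of Computing, 282--287 (1999).

\bibitem{m} V. Maz'ya: {\em Sobolev spaces with applications to elliptic partial differential equations}. Second edition. Springer, Heidelberg (2011).

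\bibitem{ss} A. Schlichting, M. Slowik: Poincar\'e and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities. Ann. Appl. Probab. {\bf 29} (2019). arXiv:1705.05135.

\bibitem{seo} I. Seo: Condensation of non-reversible zero-range processes. Commun. Math. Phys. {\bf 366}, 781--839 (2019).

\end{thebibliography}
\end{document}
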